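\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Parallelograms and simply polytopal products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfeifle, Pilaud and Santos proved that a Cartesian product of graphs is the
graph of a simple polytope exactly when each factor is. We give a short proof,
which consists of one inequality and one telescoping sum. The same argument
shows that the polytope itself is combinatorially a product, without using the
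theorem that a simple polytope is determined by its graph.
\end{abstract}

\maketitle

A factorization of a polytope yields a factorization of its graph, and it is
natural to ask when one can go back. Pfeifle, Pilaud and Santos~\cite{PPS12}
showed that this is impossible in general, since the graph of a polytope can be
a product of two non-polytopal graphs. For simple polytopes, in contrast, they
proved that the factors of the graph are again graphs of simple polytopes.

Their proof starts from the fact that induced $4$-cycles bound $2$-faces. It
uses these $2$-faces to propagate vertex-facet incidences, then shows that the
graph of each facet is a product of regular graphs, and concludes by induction
on the dimension. The same argument appears in Pilaud's
thesis~\cite[Theorem~6.24]{Pil10}, and we know of no other. To deduce that the
polytope is a product, they apply the reconstruction theorem of Blind and
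Mani-Levitska~\cite{BML87,Kal88}. That theorem serves the same purpose in recent
work of Buchstaber and Kornev~\cite[Lemma~2.2.1]{BK26}.

\medskip
In this note, we keep from~\cite{PPS12} the idea of following facets across the
$4$-cycles of the product, but we turn it into a linear identity. In
Section~\ref{sec:vectors}, we represent each vertex of a simple polytope by the
$0/1$-vector of the facets containing it. Expanding one squared norm shows that
every induced $4$-cycle becomes a parallelogram.

\medskip
In Section~\ref{subsec:rows}, we add up these parallelograms and find that every
copy of a factor is the graph of a face. This proves the theorem with no
discussion of $2$-faces or degrees, no classification of the facets, and no
induction on the dimension. Section~\ref{subsec:polytope} reads off the product
structure of the polytope from the same identity, and
Section~\ref{subsec:beyond} discusses the role of the hypotheses.


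\section{Incidence vectors of simple polytopes}\label{sec:vectors}

All graphs are finite and nonempty, with no loops or multiple edges.

\begin{definition}
An $n$-polytope is \emph{simple} if each of its vertices lies in exactly $n$
facets. The graphs of simple polytopes are called \emph{simply polytopal}.
\end{definition}

We identify each face of a polytope with its set of vertices. We only need the
following textbook facts, for which we refer to~\cite{Zie95}.

\begin{proposition}\label{prop:basic}
Let $P$ be an $n$-polytope.
\begin{enumerate}[(i)]
\item The faces of $P$ are the intersections of families of facets, the empty
family giving $P$ itself.
\item The graph of $P$ is connected, and the graph of a face is the subgraph
induced by its vertices.
\item If $P$ is simple, then each nonempty $k$-face of $P$ is simple and lies in
exactly $n-k$ facets of $P$.
\item The nonempty faces of a product of two polytopes are the products of their
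nonempty faces.\qed
\end{enumerate}
\end{proposition}

For a vertex $p$ and a facet $F$ of $P$, set $\chi_F(p)=1$ if $p\in F$ and
$\chi_F(p)=0$ otherwise. The \emph{incidence vector} of $p$ is
$\chi(p)=(\chi_F(p))_F$.

\begin{lemma}\label{lem:parallelogram}
If $p,q,r,s$ are the consecutive vertices of an induced $4$-cycle in the graph
of a simple $n$-polytope, then $\chi(p)-\chi(q)=\chi(s)-\chi(r)$.
\end{lemma}

\begin{proof}
The scalar product of the incidence vectors of two vertices counts the facets
containing both. By Proposition~\ref{prop:basic}(iii), applied to the smallest
face containing the two vertices, this number is $n$ if they coincide, $n-1$ if
they are adjacent, and at most $n-2$ otherwise. The cycle has four adjacent
pairs and two non-adjacent pairs, so
\[
\|\chi(p)-\chi(q)+\chi(r)-\chi(s)\|^2\le 4n-8(n-1)+4(n-2)=0.\qedhere
\]
\end{proof}

\begin{remark}
This computation is an instance of Euler's quadrilateral identity. As a
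statement on $4$-cycles of $n$-element sets, the lemma is familiar from matroid
basis graphs~\cite{Mau73a} and Johnson
graphs~\cite[proof of Proposition~8]{NS12}. Here it takes the place
of~\cite[Proposition~1.14]{PPS12}.
\end{remark}


\section{Simple realizations of products of graphs}\label{sec:products}

Let $G$ and $H$ be graphs with vertex sets $V$ and $W$. Their \emph{Cartesian
product} $G\times H$ has vertex set $V\times W$, two vertices being adjacent
when they agree in one coordinate and are adjacent in the other. Each \emph{row}
$V\times\{x\}$ induces a copy of $G$, and each \emph{column} $\{v\}\times W$
induces a copy of $H$. We prove Theorem~2.3 of~\cite{PPS12}, and the product
decomposition in Corollary~2.4 of that paper, in the following form:

\begin{theorem}[\cite{PPS12}]\label{theo:main}
The graph $G\times H$ is simply polytopal if and only if both $G$ and $H$ are.
Moreover, all rows and columns are faces of any simple polytope with graph
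$G\times H$.
\end{theorem}

\begin{corollary}[\cite{PPS12}]\label{coro:main}
A simple polytope with graph $G\times H$ is combinatorially equivalent to the
product of two simple polytopes with graphs $G$ and $H$, namely any of its rows
and any of its columns.
\end{corollary}

Both statements extend to any number of factors, by splitting off one factor at
a time.


\subsection{Rows and columns}\label{subsec:rows}

Let $P$ be a simple polytope with graph $G\times H$. This graph is connected,
and therefore so are $G$ and $H$.

\begin{observation}\label{obs:translate}
For all $u,v\in V$ and all $x,y\in W$,
\begin{equation}\label{eq:translate}
\chi(u,x)-\chi(u,y)=\chi(v,x)-\chi(v,y).
\end{equation}
\end{observation}

\begin{proof}
If $uv$ and $xy$ are edges, this is Lemma~\ref{lem:parallelogram} for the
induced $4$-cycle $(u,x),(u,y),(v,y),(v,x)$. Summing along a path in $H$ gives
\eqref{eq:translate} for an edge $uv$ and arbitrary $x,y$. Following a path in
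$G$ then gives it for arbitrary $u,v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If $G$ and $H$ are the graphs of two simple polytopes, then the product of these
polytopes is simple and has graph $G\times H$, by
Proposition~\ref{prop:basic}(iv).

Conversely, let $P$ be as above. Consider a row $V\times\{x\}$ and a vertex
$(v,y)$ outside it. The vertex $(v,x)$ is an intersection of facets, so some
facet $F$ contains $(v,x)$ but not $(v,y)$. By~\eqref{eq:translate},
\[
\chi_F(u,x)-\chi_F(u,y)=1 \qquad\text{for all } u\in V,
\]
which forces $\chi_F(u,x)=1$. Thus $F$ contains the whole row and misses
$(v,y)$. The row is therefore the intersection of the facets containing it, so
it is a face of $P$. This face is a simple polytope with graph $G$, by
Proposition~\ref{prop:basic}(ii) and~(iii). By symmetry, each column is a face,
and a simple polytope with graph $H$.
\end{proof}

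\begin{remark}
When $x$ and $y$ are adjacent, the displayed equation is the content
of~\cite[Observation~2.5]{PPS12}. Linearity gives it for all $x\ne y$, which
separates a row from all other vertices and makes the induction unnecessary.
\end{remark}


\subsection{Splitting the polytope}\label{subsec:polytope}

Identity~\eqref{eq:translate} also determines the shape of all other faces of
$P$. For the facets, this recovers the description
in~\cite[Lemma~2.6]{PPS12}.

\begin{proof}[Proof of Corollary~\ref{coro:main}]
A facet $F$ which is not a union of columns contains some vertex $(v,x)$ and
misses some vertex $(v,y)$. As we just saw, $\chi_F(u,x)=1$ for all $u\in V$.
Applying~\eqref{eq:translate} to $x$ and any $z\in W$, we find that
$\chi_F(u,z)$ does not depend on $u$. Hence every facet is a union of columns or
a union of rows.

Let $\cA$ be the family of nonempty sets $A\subseteq V$ such that $A\times W$ is
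a face, and $\cB$ the family of nonempty sets $B\subseteq W$ such that
$V\times B$ is a face. Intersecting the facets of each kind separately, we see
that the nonempty faces of $P$ are exactly the sets
\[
(A\times W)\cap(V\times B)=A\times B, \qquad A\in\cA,\ B\in\cB.
\]
Intersecting these with a row $Q=V\times\{x\}$ shows that the nonempty faces of
$Q$ are the sets $A\times\{x\}$ with $A\in\cA$. Likewise, those of a column
$R=\{v\}\times W$ are the sets $\{v\}\times B$ with $B\in\cB$. So the posets of
nonempty faces of $P$ and of $Q\times R$ are both isomorphic to $\cA\times\cB$.
\end{proof}

\begin{remark}
Corollary~2.4 of~\cite{PPS12} also records that the simple realization of
$G\times H$ is combinatorially unique. This is not specific to products. It is
the reconstruction theorem~\cite{BML87,Kal88}, which states that simple
polytopes with isomorphic graphs are combinatorially equivalent, and we quote it
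for this assertion just as~\cite{PPS12} does. None of the proofs above uses it.
\end{remark}


\subsection{Beyond simple polytopes}\label{subsec:beyond}

We close with two comments on the hypotheses. First, simplicity cannot be
dropped:

\begin{example}[{\cite[Section~2]{PPS12}}]
Glue two congruent frusta of a regular tetrahedron along their large bases. The
result is a $3$-polytope whose graph is the product of a triangle $abc$ and a
path $123$, and whose middle triangle is not a face.
Lemma~\ref{lem:parallelogram} already fails here: the facet $\{a2,c2,c3,a3\}$
contains exactly one vertex of the induced $4$-cycle $a1,b1,b2,a2$.
\end{example}

Second, convexity is not needed for the splitting itself:

\begin{remark}
Let $G$ and $H$ be connected. Assign distinct $n$-element sets $S(u,x)$ to the
vertices of $G\times H$, so that two vertices are adjacent exactly when their
sets share $n-1$ elements. The characteristic vectors of these sets have the
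scalar products used in Lemma~\ref{lem:parallelogram}, so they
satisfy~\eqref{eq:translate}. By the first paragraph of the proof of
Corollary~\ref{coro:main}, each coordinate depends only on $u$ or only on $x$.
Hence $S(u,x)=S'(u)\cup S''(x)$, where the families $S'$ and $S''$ have disjoint
ground sets.

In other words, a pure simplicial complex whose facet-ridge graph is a connected
product $G\times H$ is the join of two pure complexes with facet-ridge graphs
$G$ and $H$. This is a converse to the construction
in~\cite[Proposition~7]{NS12}. For matroids, the link between factorizations of
the basis graph and direct sums goes back to Maurer~\cite{Mau73b}.
\end{remark}


\end{document}
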